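# $SU(5)$ and $SU(6)$ Unified Theories on an Elongated Box

Claude

*Autonomous unpublished manuscript*

## Abstract

Maximally supersymmetric $SU(5)$ and $SU(6)$ theories are constructed in 7D, on a box whose antipodal surface points are identified. When one side is much longer than the others, they reduce to the minimal 5D $SU(5)$ theory, with natural doublet-triplet splitting, no proton decay at dimension four or five, and a unified mass relation for the third generation only. Unlike that theory and its 6D extensions, they have unbroken $SU(5)$ at every point, so no counterterm can split the gauge couplings. The one-loop threshold correction, which previously contained an incalculable constant, is obtained in closed form. In the $SU(5)$ theory the low-energy couplings then determine the mass of the broken gauge bosons, up to power corrections. Among flat orbifolds of the type considered, seven is the lowest dimension in which $SU(5)$ can be broken non-locally without massless exotic states.

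## 1. Introduction

The three gauge couplings of the minimal supersymmetric standard model (MSSM) nearly meet at about $2\times10^{16}$ GeV. What the small mismatch can tell us about that scale depends on how well the threshold corrections are known. An economical source of such corrections is $SU(5)$ in 5D, broken by boundary conditions on an interval $0\le x^5\le\pi R_5$ [1, 2, 3]. A twist under $x^5\to x^5+2\pi R_5$ removes the zero modes of the broken gauge bosons $X$ and of the colored Higgs fields. An $R$ symmetry forbids proton decay at dimensions four and five. The ten-plets of the first two generations propagate along the interval, which makes them light, weakens their coupling to $X$, and frees them from $SU(5)$ mass relations. We call this the minimal 5D theory.

Hall and Nomura [4] obtained this theory as the limit $R_5\gg R_6$ of maximally supersymmetric $SO(10)$ and $SU(6)$ theories on a rectangle. With $M_k=1/R_k$, they found that the 4D prediction for $\alpha_s(M_Z)$ is shifted by

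$$
\delta\alpha_s\simeq-\frac{3}{7\pi}\,\alpha_s^2\left(\ln\frac{\pi M_6}{M_5}+\Delta\right). \tag{1}
$$

The constant $\Delta$ cannot be computed. Since $SU(5)$ is broken at $x^5=\pi R_5$, the three gauge factors have independent kinetic terms there. The estimate of Ref. [4] for their effect is $\delta(8\pi^2/g_i^2)\sim CM_sR_6/2$, where $M_s$ is the cutoff and $C\simeq5$ is a group factor. This is comparable to the logarithm itself. Explicit one-loop matching calculations [5] do not remove this freedom.

Such terms are absent if $SU(5)$ is broken by a Wilson line around a non-contractible loop [6, 7]. Hebecker [8] realized this in 6D on a flat projective plane, and the idea was developed in Refs. [9, 10]. The projective-plane models do not reproduce the minimal 5D theory. Their matter sits at conical points, and the light-generation mass relations are left as an open problem [10]. We show below that they must also either contain extra chiral multiplets or break $SU(5)$ at some point. In 7D, Friedmann and Witten [11] computed finite thresholds on lens spaces. The orbifold we use is a three-dimensional slice of the heterotic orbifold of Ref. [12]. This slice appears in Ref. [13], where it was also observed that the $X$ couplings of matter identified by the free shift cancel.

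In this paper we construct theories that combine the minimal 5D theory with non-local breaking. The new results are the characterization of the orbifold and the Higgs and matter sectors placed on it, in section 2, and the threshold correction, in section 3. We find $\Delta$ as an explicit function of the radii. In the $SU(5)$ theory we also find

$$
M_X=\frac{\pi}{2}\,M_H \tag{2}
$$

up to power corrections, where $M_H$ is the effective colored Higgs mass that is routinely extracted from the low-energy couplings. These couplings do not fix $M_X$ in minimal 4D $SU(5)$. In Refs. [3, 4] they fix it only up to the exponential of the unknown boundary terms.

## 2. Theories with Maximal Supersymmetry in 7D

In 4D $N=1$ language, the maximally supersymmetric gauge multiplet consists of a vector superfield $V$ and three adjoint chiral superfields $\Sigma_5,\Sigma_6,\Sigma_7$. The bulk superpotential has the Chern-Simons form $\epsilon^{jkl}\,{\rm tr}(\Sigma_j\partial_k\Sigma_l+\frac23\Sigma_j\Sigma_k\Sigma_l)$ [14]. We compactify $d\le3$ dimensions on $\mathbb R^d/\Gamma$, with $\Gamma$ a crystallographic group, and impose

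$$
V(\gamma x)=\rho(\gamma)V(x)\rho(\gamma)^{-1},\qquad
\Sigma_j(\gamma x)=(O_\gamma)_{jk}\,\rho(\gamma)\Sigma_k(x)\rho(\gamma)^{-1}. \tag{3}
$$

Here $\rho$ is the gauge twist, and $O_\gamma\in SO(3)$ extends the linear part of $\gamma$. For $d=2$ this means that $\Sigma_7$, called $\Phi$ in Ref. [4], is multiplied by the determinant of the linear part. The theories of Ref. [4] belong to this class. We make three requirements.

1. The twists preserve an $SU(5)$ subgroup of the gauge group $G$ and break it to the standard model group. They act on $X$ by a phase $w(\gamma)$ that is not identically one.
2. $SU(5)$ is unbroken at every point: $w(\gamma)=1$ whenever $\gamma$ has a fixed point.
3. The adjoint of $SU(5)$ gives no chiral zero modes.

These cannot be met in 5D. On a circle, $\Sigma_5$ has a zero mode in the adjoint of the standard model group. On an interval, $\Gamma$ is generated by reflections, so the second requirement gives $w\equiv1$.

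They cannot be met in 6D either. If $\Gamma$ contains no rotation, its point group is trivial or is generated by one reflection. Some direction is then invariant, and the $\Sigma$ along it has an adjoint zero mode. If $\Gamma$ contains a rotation $r$, then $r$ and $tr$ both have fixed points for every translation $t\in\Gamma$. Hence $w=1$ on all translations and rotations, and the only non-trivial possibility is $w=\det$. The two signs then cancel in Eq. (3) for the $X$ component of $\Sigma_7$, which therefore has a zero mode.

This is the exotic multiplet found in Ref. [8]. It can be given a localized mass, but that mass is a free parameter in the threshold correction. The model of Ref. [10] avoids it by twisting the translations. The rotation about its second conical point then acts on $X$ as $-1$, contrary to the second requirement.

We therefore turn to 7D. As in Ref. [4] we take the point group to be $Z_2\times Z_2$, now consisting of the identity and the rotations $r_5,r_6,r_7$ by $\pi$ about the axes. We ask for a point fixed by all of them, where chiral matter and Yukawa couplings can be placed, and choose it as the origin $O$.

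This determines the lattice $\Lambda$. If $t\in\Lambda$, then $t+r_kt\in\Lambda$ lies on the $k$-th axis. So each component of $t$ is a multiple of half the shortest period along that axis. If $t_k=0$, both $r_k$ and $tr_k$ have fixed points, and $w(t)=1$. A non-trivial $w$ thus requires the vector $\tau$ made of all three half-periods. No vector with exactly two half-periods can then occur, since its difference with $\tau$ would give a half-period along an axis. Hence $\Lambda$ is body-centered, and $w(2\tau)=1$ gives $w(\tau)=-1$. In the coordinates $y^k=x^k/2\pi R_k$,

$$
\Lambda=\{t\in\mathbb Z^3:\ t_5\equiv t_6\equiv t_7 \bmod 2\},\qquad \tau=(1,1,1). \tag{4}
$$

The three requirements now hold. Elements with fixed points involve only even translations. The field $X$ has no constant mode, and no direction is invariant.

The physical space is the box $0\le y^k\le1$. The element $\tau r_5$ sends $(0,y^6,y^7)$ to $(1,1-y^6,1-y^7)$, and similarly for the other faces. Antipodal surface points are therefore identified, and the space is topologically $\mathbb{RP}^3$. Its fixed lines are the edges of the box, and its fixed points are the corners. Any path from $O$ to the opposite corner $\tau$ is a non-contractible loop. We take $R_5$ to be the largest radius.

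### 2.1 Gauge unification on asymmetric $T^3/(Z_2)^3$

Let $G=SU(5)$, with

$$
\rho(r_k)=1,\qquad \rho(\tau)=W={\rm diag}(1,1,1,-1,-1). \tag{5}
$$

The only bulk zero modes are the MSSM gauge multiplets. For $R_5\gg R_6,R_7$, the light modes are independent of $x^6$ and $x^7$. Among these, $r_5$ keeps the 5D vector multiplet $\{V,\Sigma_5\}$, $r_7$ acts as $x^5\to-x^5$, and $\tau$ acts as a translation by $2\pi R_5$ with twist $W$. This is the gauge sector of the minimal 5D theory. What appears in 5D as an $SU(5)$ breaking boundary is the middle cross section of the box, at every point of which $SU(5)$ is intact.

We place one hypermultiplet $\{H,H^c\}$, in the $\mathbf 5$, on the diagonal from $O$ to $\tau$. This is a closed line of length

$$
\ell=2\pi\sqrt{R_5^2+R_6^2+R_7^2}. \tag{6}
$$

It is not a fixed line, and the effective field theory does not need it to be one. If $s$ is arc length and $\Sigma_s$ is the component along the line, the superpotential and periodicity condition are

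$$
\mathcal W_H=\oint ds\,H^c(\partial_s+\Sigma_s)H,\qquad H(s+\ell)=-W H(s). \tag{7}
$$

This is gauge invariant and $N=1$ supersymmetric. The doublets are periodic and the triplets antiperiodic, so the zero modes are exactly the two MSSM Higgs doublets. This is the usual splitting by a Wilson line [6, 15]. The even and odd parts in $s$ form two hypermultiplets, $\{H_{\rm even},H^c_{\rm odd}\}$ and $\{H^c_{\rm even},H_{\rm odd}\}$. These are the Higgs fields of the minimal 5D theory.

A mass term $H^cH$ must still be forbidden, and the geometry supplies the symmetry. The reflection $x^5\to-x^5$, with $\Sigma_5\to-\Sigma_5$, maps $\Gamma$ to itself and preserves $\rho$. It changes the sign of the bulk superpotential, each term of which has one index 5. Combined with $\theta\to i\theta$, it is a $Z_{4,R}$ symmetry.

Up to elements of $\Gamma$, this reflection fixes every edge pointwise and reverses the diagonal. We let it act by $H(s)\to H(-s)$ and $H^c(s)\to H^c(-s)$, which is compatible with Eq. (7) because $W^2=1$. Then $\mathcal W_H$ changes sign, as it must, while a mass term does not. All matter superfields and their hypermultiplet partners are given charge 1.

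| | $\theta$ | $H(O),\ H^c(O)$ | matter | superpotential |
|---|---|---|---|---|
| $Z_{4,R}$ | 1 | 0 | 1 | 2 |

These are the charges of Ref. [16]. They allow Yukawa couplings and Majorana neutrino masses. They forbid the $\mu$ term and all proton decay operators of dimension four and five, including those from triplet exchange. As in 4D, the symmetry is anomalous. Here the anomaly appears as a half-integer Chern-Simons term on the diagonal, which in our background shifts only vacuum angles.

We put $T_3(\mathbf{10})$, $F_{1,2,3}(\bar{\mathbf 5})$ and right-handed neutrinos $N_{1,2,3}$ at $O$. Each of $T_1$ and $T_2$ runs along the three edges

$$
(0,0,0)\to(1,0,0)\to(1,0,1)\to(1,1,1), \tag{8}
$$

with a hypermultiplet $\{T^{(a)},T^{(a)c}\}$ on the $a$-th edge. We call a field free at a corner if it is even there, so that its partner vanishes. On the long edge, $T^{(1)}$ is free at both ends. On each short edge, $T^{(a)c}$ is free at the start and $T^{(a)}$ at the end. The only allowed mass terms involving these fields are then at the two junctions,

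$$
\mathcal W=-\lambda\,T^{(2)c}T^{(1)}-\lambda'\,T^{(3)c}T^{(2)}. \tag{9}
$$

The $F$-term equations have exactly one solution. All $T^{(a)c}$ vanish, and the $T^{(a)}$ are constants in the ratio $1:\lambda:\lambda\lambda'$. Each path therefore gives one massless ten-plet.

Each edge contributes half the anomaly of a $\mathbf{10}$ or $\overline{\mathbf{10}}$ at each end, according to which field is free. These contributions cancel at the junctions and add up at $O$. The $F_i$ therefore cancel the anomalies locally.

Both ends of the path lie at $O$, but they are identified through $W$. On the $\mathbf{10}$, $W$ is $-1$ for $Q$ and $+1$ for $U$ and $E$. The $SU(5)$ invariant coupling $(a\,T^{(1)}+b\,T^{(3)})FH^c$ at $O$ thus gives

$$
y_d\propto a-b\lambda\lambda',\qquad y_e\propto a+b\lambda\lambda'. \tag{10}
$$

The down-quark and charged-lepton couplings of $T_{1,2}$ are independent, while those of $T_3$ are equal. Each factor of $T_{1,2}$ also brings a volume suppression of order $(M_sR_5)^{-1/2}$. This is the Yukawa structure of the minimal 5D theory.

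The light $X$ modes have profiles $\cos(nx^5/2R_5)$ with $n$ odd, and these integrate to zero along the long edge. Their coupling to the $T_{1,2}$ zero modes is therefore suppressed, as in Refs. [3, 13].

### 2.2 Gauge-Higgs unification on asymmetric $T^3/(Z_2)^3$

The Higgs doublets can instead come from the gauge multiplet, as in Refs. [4, 17]. No field is then needed on the diagonal. Take $G=SU(6)$ and

$$
\rho(r_5)=\rho(r_6)={\rm diag}(1,1,1,1,1,-1),\qquad \rho(r_7)=1,\qquad
\rho(\tau)={\rm diag}(1,1,1,-1,-1,-1). \tag{11}
$$

The local group is $SU(6)$ in the bulk and on the $x^7$ edges. It is $SU(5)\times U(1)$ on the other edges and at the corners.

The $\mathbf 5+\bar{\mathbf 5}$ in the adjoint has signs $(-,-,+)$ under the three rotations. Its triplets are odd under $\tau$, and its doublets are even. The only chiral zero modes are therefore two doublets in $\Sigma_7$. Below $M_6$ and $M_7$ we obtain the 5D $SU(5)\times U(1)$ theory, with Higgs hypermultiplets $\{\Sigma_7,\Sigma_6\}$. The same reflection gives a $Z_{4,R}$ under which the doublets are neutral.

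Since $\Sigma_7$ shifts under gauge transformations, it has no Yukawa couplings localized at $O$. We generate them with hypermultiplets on the edge from $O$ to $(0,0,1)$, following the idea of Ref. [18]. A hypermultiplet $\Psi$ in the $\mathbf{20}$, $\mathbf{15}$ or $\mathbf 6$ splits into two $SU(5)$ multiplets $(\Psi_a,\Psi_b)$ of opposite parity. These are $(\mathbf{10},\overline{\mathbf{10}})$, $(\mathbf{10},\mathbf 5)$ and $(\mathbf 1,\mathbf 5)$, respectively.

Let $\Psi^c_a$ and $\Psi_b$ be free at $O$, and $\Psi_a$ and $\Psi_b^c$ at the other end, so that $\Psi$ adds no zero modes. With $(\varphi_a,\varphi_b)=(T,T)$, $(T,F)$ or $(N,F)$, we write

$$
\mathcal W=\int dx^7\,\Psi^c(\partial_7+\Sigma_7)\Psi-\kappa\,\Psi^c_a(O)\varphi_a+\kappa'\varphi_b\Psi_b(O). \tag{12}
$$

The $U(1)$ is broken at $O$ by $Z_{4,R}$ neutral singlets, whose expectation values are absorbed in $\kappa$ and $\kappa'$. The $F$-term equations give $\Psi_a=\kappa\varphi_a$ and $\Psi_b^c=\kappa'\varphi_b$. To first order in the Higgs field,

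$$
\mathcal W_{\rm eff}=\kappa\kappa'\,\varphi_b\Big(\int dx^7\,\Sigma_7\Big)\varphi_a. \tag{13}
$$

A few such hypermultiplets generate all the couplings of section 2.1. Large $\kappa$ and $\kappa'$ give a top coupling of the order of the gauge coupling.

The second edge of Eq. (8) now has $SU(6)$ symmetry. On it we use a single $\mathbf{20}$ with the parities just described, whose two ten-plets carry $T_1$ and $T_2$. The corner fields have the anomaly-free $U(1)$ charges of Ref. [4]. The localized anomalies then sum to zero, and they can be canceled by Chern-Simons terms on the $x^5$ and $x^6$ edges, which connect all the corners.

There is no $SO(10)$ theory of this kind on the box. Its twists commute with the standard model group, so they lie in a maximal torus. The reflection sends $\tau$ to a conjugate of $\tau^{-1}$, so $Z_{4,R}$ requires $\tau$ to act by signs. The $\mathbf{10}$ in the adjoint then has components of both signs, and the even ones give unwanted zero modes in $V$ or in one of the $\Sigma_k$.

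## 3. Gauge and Yukawa Coupling Unification

The gauge kinetic terms at the cutoff may reside in the bulk, on lines or at corners. Each is invariant under the local gauge group, which contains $SU(5)$. Since the gauge zero modes are constant, all these terms contribute equally to the three couplings, whatever their coefficients. The differences of the couplings arise from loops, which we now compute.

We use a proper-time cutoff and an infrared regulator $\mu\ll M_5$. A multiplet of mass $m$ and beta-function coefficient $b_i$ contributes $b_if(m)$ to $8\pi^2/g_i^2(\mu)$, where

$$
f(m)=\frac12\int_{M_s^{-2}}^\infty\frac{dt}{t}\,e^{-t(m^2+\mu^2)}. \tag{14}
$$

Up to a constant common to all multiplets, this is $\ln(M_s/\mu)$ for a zero mode and $\ln(M_s/m)$ for a heavy one. It therefore reproduces matching in the $\overline{\rm DR}$ scheme. A chiral superfield with Dynkin indices $T_i$ has $b_i=T_i$, and a vector superfield has $b_i=-3T_i$.

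Consider a standard model representation in the adjoint of $G$, with gauge signs $s_k$ under $r_k$ and $\eta$ under $\tau$. Note that $s_5s_6s_7=1$. Its momenta are $p_k=n_k/2R_k$, with $(-1)^{n_5+n_6+n_7}=\eta$. Each orbit of momenta under the rotations gives one copy of the fields invariant under the stabilizer of the momentum:

| Momentum | Surviving fields | $b_i/T_i$ |
|---|---|---|
| two or three $n_k\ne0$ | $V,\Sigma_5,\Sigma_6,\Sigma_7$ | $0$ |
| only $n_k\neq0$, and $s_k=+1$ | $V,\Sigma_k$ | $-2$ |
| only $n_k\neq0$, and $s_k=-1$ | the other two $\Sigma$'s | $+2$ |
| zero, and all $s_k=+1$ | $V$ | $-3$ |
| zero, and only $s_k=+1$ | $\Sigma_k$ | $+1$ |

The last two entries both equal $-(s_5+s_6+s_7)$. An orbit on an axis consists of $\pm n_k$. The total contribution is therefore

$$
-T_i\sum_{k=5}^7s_k\sum_{n\in\mathbb Z,\ (-1)^n=\eta}f(n/2R_k). \tag{15}
$$

The $s_k$ are constant on each $SU(5)$ multiplet. If every component had $\eta=-1$, the sum over components would be the same for all $i$. Subtracting this universal term leaves only the components with $\eta=+1$. Each contributes $-T_i\sum_ks_kD(R_k)$, where

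$$
D(R)=\sum_{n\in\mathbb Z}(-1)^nf(n/2R).
$$

Poisson resummation gives

$$
\sum_n(-1)^ne^{-tn^2/4R^2}=2R\sqrt{\frac{\pi}{t}}\sum_{j\ {\rm odd}}e^{-\pi^2R^2j^2/t}. \tag{16}
$$

This vanishes exponentially as $t\to0$, so the cutoff can be removed. Using $\int_0^\infty dt\,t^{-3/2}e^{-a^2/t-\mu^2t}=\sqrt\pi\,e^{-2a\mu}/a$, we find

$$
D(R)=\sum_{j\ {\rm odd}}\frac{e^{-2\pi R\mu|j|}}{|j|}=\ln\coth(\pi R\mu)\simeq\ln\frac{1}{\pi R\mu}. \tag{17}
$$

The charged components with $\eta=+1$ include the standard model adjoint, with indices $C_i=(0,2,3)$ and $s=(+,+,+)$. In the $SU(6)$ theory they also include the two doublets, with total indices $T^H_i=(3/5,1,0)$ and $s=(-,-,+)$.

In the $SU(5)$ theory, the Higgs line has modes of mass $\pi|n|/\ell$, with $n$ even for doublets and odd for triplets. The same subtraction gives $T_i^HD(\ell/2\pi)$. The fields on the path (8) fill complete $SU(5)$ multiplets at every mass level, because their quadratic action does not join the two ends. Their contribution is universal. In the $SU(6)$ theory the couplings (12) can join the ends, an effect of order $R_7/R_5$ that we include among the corrections below.

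Collecting terms, with $U$ independent of $i$, we obtain

$$
\frac{8\pi^2}{g_i^2(\mu)}=U(\mu)-3C_i\ln\frac{M_G}{\mu}+T_i^H\ln\frac{M_H}{\mu}, \tag{18}
$$

where

$$
M_G=\frac{1}{\pi(R_5R_6R_7)^{1/3}},\qquad
M_H=\begin{cases}\dfrac{1}{\pi\sqrt{R_5^2+R_6^2+R_7^2}} & \text{for } SU(5),\\[3mm]
\dfrac{R_7}{\pi R_5R_6} & \text{for } SU(6).\end{cases} \tag{19}
$$

No cutoff dependence or unknown coefficient remains in the differences of the couplings. Two linear combinations isolate the two masses:

$$
\frac3{\alpha_2}-\frac2{\alpha_3}-\frac1{\alpha_1}=\frac{6}{5\pi}\ln\frac{M_H}{\mu},\qquad
\frac5{\alpha_1}-\frac3{\alpha_2}-\frac2{\alpha_3}=\frac{18}{\pi}\ln\frac{M_G}{\mu}. \tag{20}
$$

In minimal 4D $SU(5)$, these same relations define the colored Higgs mass and $(M_X^2M_\Sigma)^{1/3}$, where $M_\Sigma$ is the adjoint Higgs mass [19, 20]. Existing determinations of those two quantities, with two-loop running and superpartner thresholds, can thus be read as determinations of $M_H$ and $M_G$.

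The combination $\alpha_3^{-1}-\frac{12}7\alpha_2^{-1}+\frac57\alpha_1^{-1}$ vanishes for unification at a single scale. Equation (18) gives it the value $\frac{9}{14\pi}\ln(M_G/M_H)$, so

$$
\delta\alpha_s=-\frac{9}{14\pi}\,\alpha_s^2\ln\frac{M_G}{M_H}. \tag{21}
$$

This has the form of Eq. (1), with the same coefficient of the large logarithm, and with

$$
\Delta=-\ln\pi+\begin{cases}\dfrac12\ln\dfrac{R_6}{R_7}+\dfrac34\ln\Big(1+\dfrac{R_6^2+R_7^2}{R_5^2}\Big) & \text{for } SU(5),\\[3mm]
2\ln\dfrac{R_6}{R_7} & \text{for } SU(6).\end{cases} \tag{22}
$$

The $SU(5)$ theory makes two predictions that hold for any shape of the box. First, the inequality between arithmetic and geometric means gives

$$
M_H\le M_G/\sqrt3 . \tag{23}
$$

The threshold therefore always lowers $\alpha_s$. At one loop, the value of $M_H$ inferred from data scales as $m_{\tilde H}^{2/3}m_A^{1/6}(m_{\tilde W}/m_{\tilde g})^{5/3}$, while $M_G$ is independent of $m_{\tilde H}$ [20]. Equation (23) is thus an upper bound on the Higgsino mass in terms of the gaugino and heavy Higgs masses.

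Second, the lightest $X$ boson has mass $1/2R_5$, so

$$
M_X=\frac\pi2\,M_H\sqrt{1+\frac{R_6^2+R_7^2}{R_5^2}}. \tag{24}
$$

The square root lies between $1$ and $\sqrt3$. For an elongated box it tends to one, the short radii drop out, and we obtain Eq. (2):

$$
M_X=\frac\pi2\,\mu\,\exp\left[\frac{5\pi}{6}\left(\frac3{\alpha_2(\mu)}-\frac2{\alpha_3(\mu)}-\frac1{\alpha_1(\mu)}\right)\right]. \tag{25}
$$

Here $\mu$ lies between the superpartner masses and $M_5$. The proportionality $M_H\propto M_5$ is already present in Ref. [3]. The difference is that no counterterm can now change its coefficient. In the $SU(6)$ theory the data fix $R_7$ and the product $R_5R_6$, so $M_X$ still depends on one ratio of radii.

Equations (18)–(25) are one-loop results. We now estimate the corrections to Eq. (25) by power counting.

Localized $SU(5)$ invariant operators change the masses of the states in the loop. In the adjoint sector, any change of the spectrum shifts $8\pi^2/g_i^2$ by multiples of $C_i$ and $(1,1,1)$, since $X$ and its conjugate have total indices $5-C_i$. Such a change redefines $M_G$ and leaves $M_H$ untouched.

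For the Higgs line, consider kinetic terms $z|H(O)|^2+z'|H^c(O)|^2$ with $z,z'\sim1/M_s$. The even modes of $H$ obey $\partial_sH(0^+)=-\frac12zm^2H(0)$. The doublet and triplet masses are then, respectively, the roots of

$$
\sin\frac{m\ell}2+\frac{zm}2\cos\frac{m\ell}2=0,\qquad
\cos\frac{m\ell}2-\frac{zm}2\sin\frac{m\ell}2=0. \tag{26}
$$

At $m=i\mu$, the modulus of the ratio of these functions is the ratio of the two determinants. It tends to $1$ for large $\mu$ and to $\mu(\ell+z)/2$ for small $\mu$. Including $H^c$ in the same way gives $M_H=2/\sqrt{(\ell+z)(\ell+z')}$, a relative change of order $1/M_sR_5$.

Kinetic mixing between the two ends of the path (8) has a similar effect. So do gauge kinetic terms on the short edges and at the corners, which shift $M_X$. All these corrections are suppressed by the length of the box, as $1/M_sR_5$ or $R_{6,7}/R_5$. States at the cutoff contribute only by winding a loop, and Eq. (17) with $\mu\sim M_s$ shows that their effect is of order $e^{-2\pi M_sR_{6,7}}$. For higher loops we rely on the non-renormalization of the holomorphic gauge coupling [21]. They then enter through terms $C_i\ln g_i^2$ and through wavefunction factors, to which the same counting applies.

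By contrast, $M_G$ in both theories and $M_H$ in the $SU(6)$ theory receive corrections in powers of $1/M_sR_{6,7}$, which need not be small. Extending the strong-coupling estimate of Ref. [4] gives $1/g_7^2\simeq CM_s^3/16\pi^5$. The volume of the box is $8/M_G^3$, so $g^2\simeq0.5$ implies $M_s\simeq6M_G$.

As an illustration, and not a fit, take $M_G=2\times10^{16}$ GeV, $M_H=4\times10^{15}$ GeV and $R_6=R_7$ in the $SU(5)$ theory. Then

$$
R_5/R_6\simeq11,\qquad \delta\alpha_s\simeq-0.005,\qquad M_X\simeq6\times10^{15}\ {\rm GeV}. \tag{27}
$$

The power corrections to $M_X$ are of order ten percent. The first 7D modes lie a factor of about two below $M_s$, so the highest-dimensional energy range is short, as it is in Ref. [4]. For $\delta\alpha_s\simeq-0.01$ these modes would reach the cutoff, and Eq. (22) would be only an estimate.

Finally, $T_3$ and $F_3$ lie at the $SU(5)$ invariant point $O$. Their Yukawa couplings feel $SU(5)$ breaking only through propagation along the length of the box. The $b/\tau$ relation therefore holds at a scale of order $M_5$, as in the minimal 5D theory [3]. In the $SU(5)$ theory that scale is now known, $M_5\simeq\pi M_H$.

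## 4. Conclusions

The $SU(5)$ breaking boundary of the minimal 5D theory can be replaced by a region in which $SU(5)$ is nowhere broken. Among the flat orbifolds of Eq. (3), doing so without massless exotics requires seven dimensions. With point group $Z_2\times Z_2$ and a fixed point, it requires the box with antipodal identification. On this space we have constructed an $SU(5)$ theory with the Higgs fields on the diagonal, and an $SU(6)$ theory with the Higgs fields in the gauge multiplet. Both retain the doublet-triplet splitting, proton stability and Yukawa structure of the 5D theory.

The 6D theories of Ref. [4] gave up some of the precision of the 5D theory. Here the undetermined constant is eliminated at one loop and replaced by Eq. (22). In the $SU(5)$ theory, a measurement of the superpartner masses would test Eq. (23) and fix $M_X$. This removes the unknown threshold from the factor $M_X^{-4}$ in the proton decay rate, although the rate still depends on flavor parameters such as $\lambda$ and $\lambda'$.

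The construction does not extend to $SO(10)$ on this orbifold, and it leaves the see-saw scale as a free parameter. We have also treated the radii and the position of the Higgs line as given. Whether they can be stabilized, and whether these theories arise from string theory, remain open.
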